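# Green's functions for parabolic systems with measurable coefficients in arbitrary space-time domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Kim constructed the Green function of a strongly parabolic system under two hypotheses: the boundary of the domain is a Lip(1, ½) graph, and weak solutions satisfy an interior Hölder estimate. We remove both. For every system with bounded measurable coefficients and every open subset of $\mathbb R^{1+d}$, the Dirichlet problem has a canonical solution. It is given by a kernel that satisfies Gaussian bounds in mean square. The Green function exists for every pole outside a set of parabolic Hausdorff dimension less than $d$. If the interior Hölder estimate holds, there are no exceptional poles.

## 1. Introduction

Let $d,m\ge1$ and $0<\nu\le1$. For $\mathbb R^m$-valued functions we consider
$$Lu=\partial_tu-\operatorname{div}(A\nabla u),\qquad L^*v=-\partial_tv-\operatorname{div}(A^T\nabla v).$$
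Here $A(t,x)$ is a measurable field of linear maps of $\mathbb R^{m\times d}$ with
$$A\xi\cdot\xi\ge\nu|\xi|^2,\qquad |A\xi|\le\nu^{-1}|\xi|. \tag{1.1}$$
Complex systems are included by separating real and imaginary parts.

**Notation.** We write $X=(t,x)$, $Y=(s,y)$ and $|X-Y|=\max(|t-s|^{1/2},|x-y|)$. The ball of this metric is $Q_r(Y)$, and $Q_r^+(Y)$, $Q_r^-(Y)$ are its later and earlier halves. In this metric $\mathbb R^{1+d}$ has Hausdorff dimension $d+2$, and a time slice has dimension $d$.

The slices of an open set $\Omega\subset\mathbb R^{1+d}$ are denoted by $\Omega_t$. Functions on $\Omega$ are extended by zero. We write $L^2=L^2(\mathbb R^d;\mathbb R^m)$, use $\operatorname{av}_E$ for the average over $E$, and put
$$\|u\|_{V(E)}^2=\operatorname*{ess\,sup}_t\int_{E_t}|u|^2+\iint_E|\nabla u|^2.$$
Matrices carry the Euclidean norm. Constants $C,c>0$ depend only on $d,m,\nu$ unless indicated otherwise. Throughout, $\kappa=\nu^3/384$.

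### 1.1. Previously known results

The main theorem of Dong and Kim [DK] constructs the Green function under two hypotheses.

* **(H₁)** $\Omega$ is a time-varying $H_1$ domain or graph domain. Thus $\partial\Omega$ is, uniformly locally, the graph of a function that is Lipschitz in space and ½-Hölder in time.
* **(IH)** There are $\mu_0\in(0,1]$, $R_c\in(0,\infty]$ and $C_0$ with the following property. Put $d_Y=\min(R_c,\operatorname{dist}(Y,\Omega^c))$. For $Y\in\Omega$ and $r<d_Y$, every weak solution of $Lu=0$ in $Q_r^-(Y)$ satisfies
$$[u]_{C^{\mu_0/2,\mu_0}(Q^-_{r/2}(Y))}\le C_0r^{-\mu_0}\big(\operatorname{av}_{Q_r^-(Y)}|u|^2\big)^{1/2}.$$
The same holds for $L^*$ in $Q_r^+(Y)$.

They obtain a Gaussian bound by assuming, in addition, local boundedness up to the boundary. Arbitrary cylinders were treated under (IH) in [CDK].

On the whole space, Gaussian bounds are equivalent to local boundedness of solutions [HK]. Kernels are constructed under that hypothesis in [DK2, AMP, AE]. Without it, [AMP, AE, AB] construct the fundamental solution as a family of bounded operators on $L^2$. Local boundedness, and hence (IH), can fail in every dimension: see [M] for $d\ge2$ and the recent paper [AEK] for $d=1$.

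For *elliptic* systems no regularity hypothesis is needed. Conlon, Giunti and Otto [CGO] obtain the Green function for almost every pole; see also [Ba]. Giunti and Otto [GO] show that on $\mathbb R^d$, $d>2$, the exceptional poles have dimension less than $d-2$.

Well-posedness under (H₁) is due to [BHL]. For nonlinear gradient systems, [BDSS, SSSS] prove existence of variational solutions in bounded domains with $|\partial\Omega|=0$, and further properties when the domain does not shrink too fast. Real scalar equations can be treated in much more general open sets by the maximum principle; see, for example, [HHK].

### 1.2. New results

From now on, **$\Omega$ is an arbitrary open set and only (1.1) is assumed.**

Fix $s\in\mathbb R$, $\psi\in L^2$ and $f,F\in L^2(\mathbb R^{1+d})$. We wish to solve $Lu=f+\operatorname{div}F$ in $\Omega\cap\{t>s\}$, with $u(s)=\psi$ on $\Omega_s$ and zero boundary values. Let $\mathcal V_s$ consist of the functions $u$ that lie in $L^2(s,T;H^1(\mathbb R^d))$ for every $T$ and satisfy $u(t)\in H^1_0(\Omega_t)$ for almost every $t$.

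Testing against $C_c^\infty(\Omega)$ does not determine $u\in\mathcal V_s$. For example, in the complement of $\{1\}\times\overline B_1$ one may add any heat flow that starts from the slit. We therefore enlarge the class of test functions, in a way that does not depend on $A$.

Let $H=-\partial_t-\Delta$. Let $Pg$ be the classical Green potential of $g$ for $H$ in $\Omega$, taken componentwise and recalled in Section 2.

**Definition.** A *Dirichlet solution* is a function $u\in\mathcal V_s$ such that
$$\iint_{t>s}\Big(u\cdot g+(A\nabla u-\nabla u+F)\cdot\nabla v-f\cdot v\Big)=\int\psi\cdot v(s) \tag{1.2}$$
for all $g\in C_c^\infty(\Omega;\mathbb R^m)$, where $v=Pg$.

For $\varphi\in C_c^\infty(\Omega)$ we have $PH\varphi=\varphi$. Thus (1.2) with $g=H\varphi$ is the usual weak formulation.

A *staircase* is a finite union of bounded open cylinders $I\times U$. The problem is solved in a staircase step by step, as described in Section 2. An *exhaustion* is a sequence of staircases $D_n\Subset\Omega$ such that each compact subset of $\Omega$ lies in $D_n$ for all large $n$.

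**Theorem A (the Dirichlet problem).**

(a) There is exactly one Dirichlet solution $u$. For every exhaustion, the staircase solutions satisfy $u_n(t)\rightharpoonup u(t)$ in $L^2$ for all $t\ge s$.

(b) When $f=F=0$, write $u(t)=\Gamma(t,s)\psi$. In this case the convergence is strong. The operators $\Gamma(t,s)$ are contractions, and $\Gamma(t,s)=\Gamma(t,\tau)\Gamma(\tau,s)$ for $s\le\tau\le t$. The adjoints $\Gamma(t,s)^*$ are the solution operators for $L^*$.

(c) In cylinders $\mathbb R\times U$, and under (H₁), $u$ is the usual weak solution.

**Theorem B (the kernel).** There is a Borel function $G(X,Y)$, with values in the $m\times m$ matrices and vanishing for $t\le s$, such that $G(t,\cdot,s,\cdot)$ is the integral kernel of $\Gamma(t,s)$ for **every** $t>s$. For all $z\in\mathbb R^d$,
$$\iint|G(t,x,s,y)|^2\exp\Big(\frac{8\kappa|x-z|^2-16\kappa|y-z|^2}{t-s}\Big)dx\,dy\le C, \tag{1.3}$$
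and the same holds with $x$ and $y$ interchanged in the exponential. Moreover,
$$\iint|G(t,x,s,y)|^2dx\,dy\le\frac{m}{(8\pi\nu(t-s))^{d/2}}\cdot\frac1{t-s}\int_s^t|\Omega_\tau|\,d\tau. \tag{1.4}$$
If $f$ is bounded and $\psi=F=0$, the Dirichlet solution is
$$u(t,x)=\int_s^t\!\!\int G(t,x,\tau,y)f(\tau,y)\,dy\,d\tau.$$

The kernel property determines $G(t,\cdot,s,\cdot)$ almost everywhere. Define
$$h_r(Y)=r^{d/2}\big\|e^{\kappa|\cdot-y|^2/r^2}G(s+r^2,\cdot,s,y)\big\|_2,\qquad h_r^*(X)=r^{d/2}\big\|e^{\kappa|\cdot-x|^2/r^2}G(t,x,t-r^2,\cdot)\big\|_2.$$
By (1.3), for every time $s$ and every ball $B\subset\mathbb R^d$ of radius $r$,
$$\operatorname{av}_B\big(h_r(s,\cdot)^2+h_r^*(s,\cdot)^2\big)\le C. \tag{1.5}$$

**Theorem C (individual poles).** The version of $G$ defined in (4.1) below has the following properties. There are $\varepsilon_0=\varepsilon_0(d,m,\nu)>0$ and a set $Z\subset\Omega$ of parabolic Hausdorff dimension at most $d-\varepsilon_0$ such that:

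(a) For $Y\in\Omega\setminus Z$, the functions $G(\cdot,Y)$ and $\nabla G(\cdot,Y)$ are integrable on $\{t<T\}$ for every $T$, and
$$LG(\cdot,Y)=\delta_YI\quad\text{in }\mathcal D'(\Omega).$$
The norm $\|G(\cdot,Y)\|_{V(\Omega\setminus Q_r(Y))}$ is finite for every $r>0$. The boundary condition holds in the sense that $G(t,\cdot,Y)=\Gamma(t,\tau)G(\tau,\cdot,Y)$ for $t\ge\tau>s$. For $X\in\Omega\setminus Z$, the function $G(X,\cdot)^T$ has the corresponding properties for $L^*$.

(b) The functions $h_r$ and $h_r^*$ are finite on $\Omega\setminus Z$. For all $X,Y\in\Omega\setminus Z$ with $t-s=2r^2>0$,
$$|G(X,Y)|\le h_r^*(X)\,h_r(Y)\,r^{-d}e^{-\kappa|x-y|^2/(t-s)}. \tag{1.6}$$

(c) Call $Y\in\Omega\setminus Z$ *$(R,M)$-regular* if $h_r(Y),h_r^*(Y)\le M$ for all $r<R$. Every parabolic Lebesgue point of $A$ in $\Omega$ is $(R,M)$-regular with some $R=R(Y)>0$ and with $M=M(d,m,\nu)$. In particular, this holds at almost every point.

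(d) If $Y$ is $(R,M)$-regular and $r<R$, then $G=G(\cdot,Y)$ satisfies
$$\|G\|_{V(\Omega\setminus Q_r(Y))}+\|G\|_{L^{2+4/d}(\Omega\setminus Q_r(Y))}\le C_Mr^{-d/2}. \tag{1.7}$$
For $k=0,1$ it also satisfies
$$\begin{aligned}\|\nabla^kG\|_{L^q(Q_r(Y))}&\le C_{M,q}\,r^{-d-k+(d+2)/q}&&\big(1\le q<\tfrac{d+2}{d+k}\big),\\ |\{|\nabla^kG|>\lambda\}|&\le C_M\lambda^{-(d+2)/(d+k)}&&(\lambda>R^{-d-k}).\end{aligned} \tag{1.8}$$
If in addition $X$ is $(R',M)$-regular and $t>s$, then
$$|G(X,Y)|\le\frac{CM^2\,e^{-\kappa|x-y|^2/(t-s)}}{\min(\sqrt{t-s},R')^{d/2}\,\min(\sqrt{t-s},R)^{d/2}}. \tag{1.9}$$

**Corollary D.** Let $\Omega$ be any open set.

(a) Assume (IH). Then $Z=\emptyset$, and every $Y\in\Omega$ is $(d_Y,M)$-regular with $M=M(d,m,\nu,\mu_0,C_0)$. The function $G(\cdot,Y)$ is locally Hölder continuous in $\Omega\setminus\{Y\}$. If $2|X-X'|<|X-Y|<d_Y/2$, then
$$|G(X,Y)|\le C'|X-Y|^{-d},\qquad|G(X,Y)-G(X',Y)|\le C'|X-X'|^{\mu_0}|X-Y|^{-d-\mu_0},$$
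where $C'$ has the same dependence as $M$. If $\psi\in L^2$ is continuous at $x_0\in\Omega_s$, then $\Gamma(t,s)\psi(x)\to\psi(x_0)$ as $(t,x)\to(s,x_0)$ with $t>s$.

(b) Assume instead that
$$\|u\|_{L^\infty(Q^-_{r/2}(X))}\le N_0\big(\operatorname{av}_{Q_r^-(X)}|u|^2\big)^{1/2}$$
whenever $X\in\Omega$, $r<R_0$ and $u=\Gamma(\cdot,t-r^2)\psi$, and likewise for $L^*$. Then (1.9) holds for all $X,Y\in\Omega\setminus Z$, with $R=R'=R_0$ and $M=CN_0$.

Together with Theorems A–C, part (a) is the main theorem of [DK] with no assumption on the domain. It also adds the global bound (1.9). Part (b) gives their Gaussian estimate, off $Z$, without (H₁) and without (IH). To my knowledge Theorem A is new for systems, and Theorems B and C are new for general time-dependent coefficients even when $\Omega=\mathbb R^{1+d}$. Sharpness is discussed in Section 6.

### 1.3. Tools and credits

We use the standard energy theory in cylinders [LSU]: Lions' solutions, Caccioppoli's inequality, the weak maximum principle for the heat equation, interior estimates for constant coefficients, and the embedding
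$$\|w\|_{L^{2+4/d}(I\times\mathbb R^d)}\le C\|w\|_{V(I\times\mathbb R^d)}.$$
We also use the following results.

**Higher integrability** [GS]. There is $p=p(d,m,\nu)\in(2,3)$ such that weak solutions of $L^*v=0$ in $Q_r^+$ satisfy
$$\big(\operatorname{av}_{Q^+_{3r/4}}|\nabla v|^p\big)^{2/p}\le C\operatorname{av}_{Q_r^+}|\nabla v|^2. \tag{1.10}$$
The version for half cylinders follows from the one for full cylinders. Indeed, one can continue $v$ to $Q_r^-$ by solving the system there with the boundary values of the even reflection of $v$ in time.

**Ky Fan's and Weyl's inequalities** [Bh]. If a quadratic form $\mathfrak q$ has discrete spectrum $\lambda_1\le\lambda_2\le\cdots$, then $\sum_{i\le N}\mathfrak q(e_i)\ge\sum_{k\le N}\lambda_k$ for orthonormal $e_i$. If $a_k,b_k\ge0$ are nonincreasing and $\prod_{k\le N}a_k\le\prod_{k\le N}b_k$ for all $N\le n$, then $\sum_{k\le n}a_k\le\sum_{k\le n}b_k$.

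Several ideas come from elsewhere. The convex function in Section 3 exploits $L^q$-dissipativity for $q$ near $2$, as in [CM]. The evolution of Gram determinants in Section 4 comes from the dimension theory of attractors [CFT]. Exponential weights and the splitting behind (1.6) follow Davies [Da] and Grigor'yan [Gr]. The use of higher integrability to shrink the exceptional set is modelled on [GO]. Lemma 5.2 uses Campanato's freezing method.

## 2. Staircases and heat potentials

Let $D$ be a staircase. Its *break times* are the endpoints of the intervals that define it. The slice $D_t$ is constant between consecutive break times. For any $\tau$, we have $D_\tau\subset D_t$ for all $t$ near $\tau$.

The *staircase solution* starts from $u(s)=1_{D_s}\psi$. Between break times it is Lions' solution with zero lateral values. At a break time $\tau$ we put $u(\tau)=1_{D_\tau}u(\tau-)$. It satisfies the weak formulation for test functions in $C_c^\infty(D)$. Backward solutions are defined symmetrically.

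Let $\Gamma_D(t,s)$ be the resulting propagator. It is a product of cylinder propagators and orthogonal projections. Hence the composition law, Duhamel's formula, and the duality between forward and backward solutions carry over from cylinders.

Let $\beta\in C^2(\mathbb R^m)$ have bounded Hessian, with $\beta\ge0=\beta(0)$. Let $\phi\ge0$ be smooth near $\overline D$. Then
$$\Big[\int\phi\,\beta(u)\Big]_s^t-\int_s^t\!\!\int\beta(u)\,\partial_t\phi+\int_s^t\!\!\int(A\nabla u+F)\cdot\nabla\big(\phi\,\beta'(u)\big)\le\int_s^t\!\!\int\phi\,f\cdot\beta'(u). \tag{2.1}$$
Indeed, between break times this is the usual chain rule, with equality. At a break time, $\int\phi\,\beta(u)$ can only decrease.

Take $\beta(u)=|u|^2$. With $\phi=1$ we obtain bounds in $L^\infty(s,T;L^2)\cap L^2(s,T;H^1)$ that do not depend on $D$. If $f=F=0$, the choice $\phi=e^{2\Phi}$ and Young's inequality give
$$\|e^{\Phi}u(t)\|_2^2+\nu\int_s^t\|e^\Phi\nabla u\|_2^2\le\|e^{\Phi(s)}\psi\|_2^2\qquad\text{if }\ \partial_t\Phi+2\nu^{-3}|\nabla\Phi|^2\le0. \tag{2.2}$$
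The weight $\Phi=a|x-y|^2/(t-t_0)$ is admissible on $\{t>t_0\}$ when $0\le a\le\nu^3/8$. Its negative is admissible for backward solutions.

**Heat potentials.** For a scalar function $0\le g\in C_c^\infty(\Omega)$, let $P_Dg$ be the backward staircase solution of $Hv=g$ that vanishes for large times. Let $Wg$ be the corresponding solution in the whole space. The maximum principle, applied cylinder by cylinder, gives
$$0\le P_Dg\le P_{D'}g\le Wg\qquad\text{if }D\subset D'.$$
Therefore, for every exhaustion, $P_{D_n}g$ converges to
$$Pg:=\sup_{D\Subset\Omega}P_Dg.$$

By interior regularity the convergence is locally uniform in $\Omega$, the limit is smooth there, and $HPg=g$. By dominated convergence and the energy bound, $P_{D_n}g\to Pg$ in $L^2(\{t>s\})$, and the gradients converge weakly. In particular, $Pg\in\mathcal V_s$.

We extend $P$ linearly to $C_c^\infty(\Omega)$. It preserves positivity, and $Pg$ vanishes at times later than the support of $g$. Also $PH\varphi=\varphi$ for $\varphi\in C_c^\infty(\Omega)$, because this holds in every staircase containing $\operatorname{supp}\varphi$.

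Finally, for $g\ge0$,
$$HP_Dg\le g\quad\text{in }\mathcal D'(\mathbb R^{1+d}). \tag{2.3}$$
To see this, use the backward form of (2.1) for the heat equation with $\beta(v)=\sqrt{\delta^2+v^2}-\delta$. Discard the nonnegative term containing $\beta''$, and let $\delta\to0$.

## 3. Proof of Theorem A

### Uniqueness

Let $u$ satisfy (1.2) with zero data, and fix $T>s$. Put $F'=(A\nabla u-\nabla u)1_{\{s<t<T\}}$. Let $w_n$ be the staircase solution in $D_n$ of
$$\partial_tw-\Delta w=\operatorname{div}F',\qquad w(s)=0.$$
For $g\in C_c^\infty(\Omega\cap\{s<t<T\})$, duality and (1.2) give
$$\iint w_n\cdot g=-\iint F'\cdot\nabla P_{D_n}g\longrightarrow-\iint F'\cdot\nabla Pg=\iint u\cdot g.$$
By the energy bound, it follows that $w_n\rightharpoonup u$ in $L^2(s,T;H^1)$.

On $(s,T)$, inequality (2.1) gives $\iint|\nabla w_n|^2\le-\iint F'\cdot\nabla w_n$. By lower semicontinuity,
$$\iint|\nabla u|^2\le-\iint(A\nabla u-\nabla u)\cdot\nabla u.$$
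Thus $\iint A\nabla u\cdot\nabla u\le0$, and $u=0$.

### Convergence

Existence follows from the next statement. We allow weakly convergent initial data because this will yield strong convergence of the propagators.

**Proposition 3.1.** Let $\psi_n\rightharpoonup\psi$ in $L^2$, and let $u_n$ be the solution in $D_n$ with data $\psi_n,f,F$. Then every weak subsequential limit $u\in\mathcal V_s$ of $(u_n)$ satisfies (1.2).

*Proof.* The limit satisfies the usual weak formulation. It suffices to prove (1.2) when $g$ is a nonnegative scalar function times a coordinate vector. We denote the scalar function again by $g$, and put $v=Pg$.

*Step 1: compactly supported approximations of $v$.* Let $\omega_j\ge0$ be space-time mollifiers, and put
$$\varphi_j=\omega_j*P_{D_j}g,\qquad g_j=\omega_j*g.$$
Let their radii tend to zero so quickly that $\varphi_j\in C_c^\infty(\Omega)$ and all the $g_j$ are supported in one compact subset of $\Omega$. Set
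$$\mu_j=g_j-H\varphi_j\in C_c^\infty(\Omega),\qquad z_j=P\mu_j=Pg_j-\varphi_j.$$
By (2.3), $\mu_j\ge0$. Hence $0\le z_j\le Wg_j$. Also $\iint_{\mathbb R^{1+d}}\mu_j=\iint_{\mathbb R^{1+d}}g$.

Fix $T$ so large that all these functions vanish for $t\ge T$. For the rest of the proof, space-time integrals are taken over $s<t<T$.

Both $\varphi_j$ and $Pg_j$ converge to $v$ locally uniformly in $\Omega$ and vanish outside $\Omega$. They are dominated by the whole-space potential of one bounded, compactly supported function. Their gradients are bounded in $L^2$. Therefore $z_j$ and $v-\varphi_j$ are uniformly bounded and tend to zero pointwise, in $L^2((s,T)\times\mathbb R^d)$, and in $L^2$ on the slice $t=s$. Their gradients tend to zero weakly in $L^2$.

Use $\varphi_j$ in the weak formulation, recalling that $H\varphi_j=g_j-\mu_j$. We see that (1.2) follows once we prove
$$\iint|u|\,\mu_j\longrightarrow0. \tag{3.1}$$

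*Step 2: an almost dissipative convex function of linear growth.* Let $\theta=\nu^2/2$ and $K\ge1$. Define
$$\beta(\xi)=\int_0^{|\xi|}a(r)\,r\,dr,\qquad a(r)=(1+r^2)^{-\theta/2}(1+r^2/K^2)^{-(1-\theta)/2}.$$
With $r=|\xi|$, we have $\beta'(\xi)=a(r)\xi$ and
$$\beta''(\xi)=a(r)\Big(I-b(r)\frac{\xi\otimes\xi}{r^2}\Big),\qquad b(r)=\frac{\theta r^2}{1+r^2}+\frac{(1-\theta)r^2}{K^2+r^2}\in[0,1].$$
Consequently
$$0\le\beta''\le I,\qquad|\beta'|\le K,\qquad\sqrt{1+|\xi|^2}-1\le\beta(\xi)\le K|\xi|.$$
Since $a(r)\le r^{-\theta}$ and $r^2/(K^2+r^2)\le(r/K)^\theta$, every $\zeta\in\mathbb R^{m\times d}$ satisfies
$$A\zeta\cdot\beta''(\xi)\zeta\ge a(r)\big(\nu-\nu^{-1}b(r)\big)|\zeta|^2\ge-\nu^{-1}K^{-\theta}|\zeta|^2. \tag{3.2}$$

*Step 3: proof of (3.1).* Apply (2.1) to $u_n$ with $\phi=z_j$, which is smooth near $\overline{D_n}$. Substitute $-\partial_tz_j=\mu_j+\Delta z_j$, integrate by parts in $x$, and use (3.2). The result is
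$$\begin{aligned}\iint\beta(u_n)\mu_j\le{}&\nu^{-1}K^{-\theta}\|z_j\|_\infty\|\nabla u_n\|_2^2+\|z_jF\|_2\|\nabla u_n\|_2\\&+K\|z_j(s)\|_2\|\psi_n\|_2+K\|z_j\|_2\|f\|_2-\iint J_n\cdot\nabla z_j,\end{aligned}$$
where
$$J_n=(A\nabla u_n-\nabla u_n+F)^T\beta'(u_n).$$

Fix $K$. The fields $J_n$ are bounded in $L^2$ and do not depend on $j$. Pass to a subsequence along which $J_n\rightharpoonup J$. First let $n\to\infty$, using convexity of $\beta$ on the left. Then let $j\to\infty$. By Step 1, every term on the right except the first tends to zero. Thus
$$\limsup_j\iint\big(\sqrt{1+|u|^2}-1\big)\mu_j\le C'K^{-\theta},$$
with $C'$ independent of $K$. The left side is therefore zero.

For every $\delta>0$ we have $|u|\le\delta+C_\delta(\sqrt{1+|u|^2}-1)$. The masses of the $\mu_j$ are bounded, so (3.1) follows. ∎

By uniqueness, the whole sequence $u_n$ converges weakly. For $\varphi\in C_c^\infty(\Omega)$, $t\ge s$ and large $n$,
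$$\int u_n(t)\cdot\varphi(t)=\int\psi_n\cdot\varphi(s)+\int_s^t\!\!\int\big(u_n\cdot\partial_t\varphi-(A\nabla u_n+F)\cdot\nabla\varphi+f\cdot\varphi\big).$$
The functions $u_n(t)$ are bounded in $L^2$ and vanish outside $\Omega_t$. Hence they converge weakly for every $t$. We take the limit as the value $u(t)$. Inside $\Omega$ this is the usual representative, continuous in time with values in $L^2_{\rm loc}$. This proves (a).

Write $\Gamma_n=\Gamma_{D_n}(t,s)$ and $\Gamma=\Gamma(t,s)$. We have shown that $\psi_n\rightharpoonup\psi$ implies $\Gamma_n\psi_n\rightharpoonup\Gamma\psi$. By time reversal, the backward propagators $\Gamma_n^*$ have the same property, and their limit must be $\Gamma^*$. Therefore
$$\|\Gamma_n\psi\|_2^2=(\psi,\Gamma_n^*\Gamma_n\psi)\longrightarrow(\psi,\Gamma^*\Gamma\psi)=\|\Gamma\psi\|_2^2.$$
So $\Gamma_n\to\Gamma$ strongly. The composition law and Duhamel's formula pass to the limit. So does (2.2), by lower semicontinuity. This proves (b).

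### Consistency

In a cylinder, the usual weak formulation already has a unique solution in $\mathcal V_s$.

Assume (H₁), and put $\delta(X)=\min(1,\operatorname{dist}(X,\Omega^c))$. Near the boundary, $\delta$ is comparable to the height above the graph in each chart. The one-dimensional Hardy inequality gives
$$\iint_\Omega|w|^2\delta^{-2}\le C_\Omega\iint\big(|w|^2+|\nabla w|^2\big)\qquad(w\in\mathcal V_s),$$
with integrals over $s<t<T$.

Choose $\chi_j\in C_c^\infty(\Omega)$ with $0\le\chi_j\le1$ and $|\nabla\chi_j|^2+|\partial_t\chi_j|\le C\delta^{-2}$, equal to $1$ on any given compact subset for large $j$. Let $u\in\mathcal V_s$ be a weak solution in the usual sense. Test with $\chi_jv$, where $v=Pg$. This gives (1.2) with $\chi_j$ inserted in each integral, up to an error bounded by
$$C\iint_{\Omega\cap\{\chi_j\ne1\}}\Big(\frac{|u|}\delta+|\nabla u|+|F|\Big)\Big(\frac{|v|}\delta+|\nabla v|\Big).$$
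The error tends to zero by Hardy's inequality and dominated convergence. Thus $u$ is the Dirichlet solution, which proves (c). ∎

## 4. Proof of Theorem B

Let $D$ be a staircase and let $\Phi$ be smooth. If $u=\Gamma_D(\cdot,s)\psi$, then between break times $w=e^\Phi u$ satisfies $\langle w',\zeta\rangle+\mathfrak b_\tau(w,\zeta)=0$ for all $\zeta\in H^1_0(D_\tau)$, where
$$\mathfrak b_\tau(w,\zeta)=\int A(\nabla w-w\otimes\nabla\Phi)\cdot(\nabla\zeta+\zeta\otimes\nabla\Phi)-\int(\partial_\tau\Phi)\,w\cdot\zeta.$$

**Lemma 4.1.** Let $\lambda_1(\tau)\le\lambda_2(\tau)\le\cdots$ be piecewise constant. Suppose that
$$\sum_{i\le N}\mathfrak b_\tau(e_i,e_i)\ge\sum_{k\le N}\lambda_k(\tau)$$
for almost every $\tau$ and all $L^2$-orthonormal $e_1,\dots,e_N\in H^1_0(D_\tau)$. Then the Hilbert–Schmidt norm of $\mathcal T=e^{\Phi(t)}\Gamma_D(t,s)e^{-\Phi(s)}$ satisfies
$$\|\mathcal T\|_{HS}^2\le\sum_k\exp\Big(-2\int_s^t\lambda_k\Big).$$

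*Proof.* Let $\psi_1,\dots,\psi_N$ be orthonormal. Put $w_i(\tau)=e^{\Phi(\tau)}\Gamma_D(\tau,s)e^{-\Phi(s)}\psi_i$, and let $\mathcal M(\tau)$ be their Gram matrix. Then $\mathcal M(s)\le I$. Between break times $\mathcal M$ is absolutely continuous, with
$$\mathcal M_{ij}'=-\mathfrak b_\tau(w_i,w_j)-\mathfrak b_\tau(w_j,w_i).$$
Where $\det\mathcal M>0$, the functions $e_i=\sum_j(\mathcal M^{-1/2})_{ij}w_j$ are orthonormal, and
$$(\det\mathcal M)'=-2\det\mathcal M\sum_i\mathfrak b_\tau(e_i,e_i)\le-2\det\mathcal M\sum_{k\le N}\lambda_k.$$
The inequality between the outer terms also holds almost everywhere on $\{\det\mathcal M=0\}$, where both vanish. At a break time all the $w_i$ are multiplied by the same indicator function. So $\mathcal M$ decreases as a quadratic form, and its determinant cannot increase. Hence
$$\det\mathcal M(t)\le\prod_{k\le N}\exp\Big(-2\int_s^t\lambda_k\Big).$$

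Now take any finite-dimensional subspace of $L^2$. Let $(\psi_k)$ be an orthonormal basis of it that diagonalizes the form $\|\mathcal T\psi\|_2^2$, with eigenvalues $a_1\ge a_2\ge\cdots$. For the first $N$ vectors, $\det\mathcal M(t)=a_1\cdots a_N$. Weyl's inequality gives $\sum a_k\le\sum_k\exp(-2\int_s^t\lambda_k)$. Take the supremum over subspaces. ∎

**Proof of (1.3).** We use a time-dependent weight to create a confining potential. By translation and parabolic scaling, assume that $s=0$, $t=1$ and $z=0$. Put
$$\gamma=4\kappa=\nu^3/96,\qquad\Phi(\tau,x)=-\gamma(1+\tau)|x|^2.$$
By (1.1) and Young's inequality,
$$\mathfrak b_\tau(w,w)\ge\int\Big(\frac\nu2|\nabla w|^2-\big(3\nu^{-3}|\nabla\Phi|^2+\partial_\tau\Phi\big)|w|^2\Big)\ge\int\Big(\frac\nu2|\nabla w|^2+\frac\gamma2|x|^2|w|^2\Big).$$
The second step uses $|\nabla\Phi|^2\le16\gamma^2|x|^2$ and $48\nu^{-3}\gamma^2=\gamma/2$.

The last form is that of a harmonic oscillator on $\mathbb R^d$. Its eigenvalues are $\frac12\sqrt{\nu\gamma}\,(2k_1+\dots+2k_d+d)$ for $k\in\mathbb N_0^d$, each repeated $m$ times. Ky Fan's inequality and Lemma 4.1 yield
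$$\big\|e^{-2\gamma|x|^2}\,\Gamma_D(1,0)\,e^{\gamma|y|^2}\big\|_{HS}^2\le m\,(2\sinh\sqrt{\nu\gamma})^{-d}.$$
This bound does not depend on $D$.

Multiply on both sides by $1_{B_R}$, let $D$ run through an exhaustion, and apply Fatou's lemma to the sum defining the Hilbert–Schmidt norm. It follows that $1_{B_R}\Gamma(1,0)1_{B_R}$ has a square-integrable kernel satisfying the same weighted bound. These kernels are consistent as $R$ varies. Letting $R\to\infty$ gives the version of (1.3) with $x$ and $y$ interchanged. In particular, $1_{B_R}\Gamma(1,0)$ is Hilbert–Schmidt, so the kernel represents $\Gamma(1,0)$ on all of $L^2$. The same argument for $L^*$ gives (1.3) itself.

**Proof of (1.4).** Take $\Phi=0$. If $D_\tau$ is empty for some $\tau\in[s,t]$, then $\Gamma_D(t,s)=0$. Otherwise let $\lambda_k(\tau)$ be the Dirichlet eigenvalues of $-\nu\Delta$ on $L^2(D_\tau;\mathbb R^m)$. Lemma 4.1 and Jensen's inequality give
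$$\|\Gamma_D(t,s)\|_{HS}^2\le\frac1{t-s}\int_s^t\sum_ke^{-2(t-s)\lambda_k(\tau)}d\tau.$$
The Dirichlet heat kernel is bounded by the free one, so the sum is at most $m|D_\tau|(8\pi\nu(t-s))^{-d/2}$. Pass to the limit as before.

**A precise version of the kernel.** Fix $0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$. Put
$$\eta_\varepsilon^y=\varepsilon^{-d}\eta\big((\cdot-y)/\varepsilon\big),\qquad G_\varepsilon^Y(t)=\Gamma(t,s)(\eta_\varepsilon^yI),$$
where $\Gamma$ acts on columns. For $X,Y\in\Omega$ with $t>s$, define
$$G(X,Y)=\lim_{\varepsilon\to0}\int\eta_\varepsilon^x\,G_\varepsilon^Y(t) \tag{4.1}$$
whenever the limit exists. In all other cases put $G(X,Y)=0$.

The integral in (4.1) is Borel in $(X,Y)$, as a limit of the corresponding staircase expressions, and it is continuous in $\varepsilon$. So $G$ is Borel. For each $t>s$, Lebesgue's differentiation theorem in $\mathbb R^{2d}$ shows that it is a version of the kernel.

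By Cauchy–Schwarz, $\int|G(t,x,\tau,y)|\,dy\le Ch^*_{\sqrt{t-\tau}}(t,x)$. By (1.5), this is integrable in $(\tau,x)$ over $(s,t)\times B$ for every ball $B$. Duhamel's formula and Fubini's theorem now give the last assertion of Theorem B. ∎

## 5. Proof of Theorem C

### 5.1. Basic estimates

Fix $Y=(s,y)\in\Omega$ and write $G_\varepsilon=G_\varepsilon^Y$. Put
$$\Phi=\frac{\kappa|x-y|^2}{t-s},\qquad\Phi_\varepsilon=\frac{2\kappa|x-y|^2}{t-s+\varepsilon^2},\qquad\|U\|_{Y,r}=\big\|e^{\kappa|\cdot-y|^2/r^2}U(s+r^2)\big\|_2.$$
Suppose that $U(t)=\Gamma(t,\tau)U(\tau)$ for $t\ge\tau>s$. By (2.2), $\|U\|_{Y,r}$ is nonincreasing in $r$, and
$$\sup_{t\ge s+r^2}\|e^\Phi U(t)\|_2^2+\iint_{t>s+r^2}e^{2\Phi}|\nabla U|^2\le C\|U\|_{Y,r}^2. \tag{5.1}$$
Likewise,
$$\sup_{t\ge s}\|e^{\Phi_\varepsilon}G_\varepsilon(t)\|_2^2+\iint_{t>s}e^{2\Phi_\varepsilon}|\nabla G_\varepsilon|^2\le C\varepsilon^{-d}. \tag{5.2}$$
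Since $\Phi_\varepsilon\ge\Phi$ for $t\ge s+\varepsilon^2$, this implies $\|G_\varepsilon\|_{Y,r}\le C\varepsilon^{-d/2}$ for $r\ge\varepsilon$.

Let $v=\Gamma(t,\cdot)^*\psi$. By duality,
$$\int G_\varepsilon(t)^T\psi=\int\eta_\varepsilon^y\,v(s). \tag{5.3}$$
If $Q_\varepsilon^+(Y)\subset\Omega$, $s+\varepsilon^2\le t$ and $\varepsilon/2\le\varepsilon'\le\varepsilon$, then
$$\Big|\int(G_\varepsilon-G_{\varepsilon'})(t)^T\psi\Big|\le C\varepsilon\operatorname{av}_{Q_\varepsilon^+(Y)}|\nabla v|. \tag{5.4}$$
To prove this, note that $\zeta=\eta_\varepsilon^y-\eta_{\varepsilon'}^y$ has mean zero. Poincaré's inequality and the equation give, respectively,
$$\Big|\int\zeta v(\tau)\Big|\le C\varepsilon\operatorname{av}_{B_\varepsilon(y)}|\nabla v(\tau)|,\qquad\Big|\frac d{d\tau}\int\zeta v(\tau)\Big|\le\frac C\varepsilon\operatorname{av}_{B_\varepsilon(y)}|\nabla v(\tau)|.$$
Integrate the second inequality from $s$ to $\tau$, add the first, and average over $\tau\in(s,s+\varepsilon^2)$.

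Finally, let $\psi\in L^2$ have compact support. The backward form of (2.2), with weight $-\Phi_r$, gives
$$\operatorname{av}_{Q_r^+(Y)}|v|^2\le Cr^{-d}\|\psi\|_2^2\qquad\text{for }v=\Gamma(s+r^2,\cdot)^*\big(e^{\kappa|\cdot-y|^2/r^2}\psi\big). \tag{5.5}$$

Call $Y$ *good for $L$* if the following two conditions hold:

* for every $r>0$, the family $G_\varepsilon$ is Cauchy for $\|\cdot\|_{Y,r}$ as $\varepsilon\to0$;
* for some $\sigma\in(0,1)$,
$$N_r(Y):=r^{d/2}\sup_{\varepsilon\le r}\|G_\varepsilon\|_{Y,r}=O(r^{-\sigma})\qquad(r\to0).$$

Let $Z$ be the set of points of $\Omega$ that fail to be good for $L$ or fail to be good for $L^*$.

### 5.2. The exceptional set

**Lemma 5.1.** The parabolic Hausdorff dimension of $Z$ is at most $d+2-p$, with $p$ as in (1.10).

*Proof.* By symmetry it suffices to treat $L$. Fix a compact set $\mathcal K\subset\Omega$ and $\sigma\in(0,1)$. For $r=2^{-k}$ with $k$ large, cover $\mathcal K$ by $O(r^{-d-2})$ cells $Q_r^+(Y_0)$ such that $Q_{4r}^+(Y_0)\subset\Omega$.

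Consider one cell, with $Y_0=(s_0,z)$. Put
$$t_1=s_0+17r^2,\qquad w(x)=e^{\kappa|x-z|^2/(8r^2)}.$$
Choose an orthonormal basis $(e_i)$ of $L^2$ by joining orthonormal bases on the unit cubes of a grid. Let $v_i=\Gamma(t_1,\cdot)^*(we_i)$. For $s_0<\tau<s_0+16r^2$, Parseval's identity and (1.3) give
$$\sum_i\int_{B_{4r}(z)}|v_i(\tau)|^2=\int_{B_{4r}(z)}\int w(x)^2|G(t_1,x,\tau,y)|^2dx\,dy\le C.$$
Set $S=r^{1+d/2}\big(\sum_i|\nabla v_i|^2\big)^{1/2}$. The triangle inequality in $L^{p/2}$, (1.10) and Caccioppoli's inequality imply
$$\big(\operatorname{av}_{Q_{2r}^+(Y_0)}S^p\big)^{2/p}\le Cr^d\sum_i\operatorname{av}_{Q_{4r}^+(Y_0)}|v_i|^2\le C. \tag{5.6}$$

Let $Y$ lie in the cell, and let $\varepsilon/2\le\varepsilon'\le\varepsilon\le r$. Then $16r^2<t_1-s<17r^2$, so $e^{\Phi(t_1,\cdot)}\le Cw$. Apply (5.4) to each $v_i$, and use Parseval's identity and Minkowski's inequality. This gives
$$\|G_\varepsilon-G_{\varepsilon'}\|_{Y,5r}\le C\|w\,(G_\varepsilon-G_{\varepsilon'})(t_1)\|_2\le C\varepsilon r^{-1-d/2}\operatorname{av}_{Q_\varepsilon^+(Y)}S. \tag{5.7}$$

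Call a point $Y$ of the cell *bad* if $\operatorname{av}_{Q_\varepsilon^+(Y)}S>\varepsilon^{-\sigma}$ for some $\varepsilon\le r$. For such an $\varepsilon$,
$$\varepsilon^{\alpha_0}\le C\iint_{Q_\varepsilon^+(Y)}S^p,\qquad\alpha_0=d+2-\sigma p.$$
By Vitali's covering lemma and (5.6), the bad points of the cell are covered by balls of radii $5\varepsilon_j\le5r$ with $\sum\varepsilon_j^{\alpha_0}\le Cr^{d+2}$.

Let $E_k$ be the union of the bad sets of all the cells. For $\alpha>\alpha_0$, we have covered $E_k$ by balls with
$$\sum\varepsilon_j^\alpha\le C_{\mathcal K}\,2^{-k(\alpha-\alpha_0)}.$$
This is summable in $k$. Hence $\limsup_kE_k$ has dimension at most $\alpha_0$.

Now let $Y\in\mathcal K\setminus\limsup_kE_k$. For all small dyadic $r$, the right side of (5.7) is at most $C\varepsilon^{1-\sigma}r^{-1-d/2}$. Sum over dyadic $\varepsilon$ and use (5.2). We find that $G_\varepsilon$ is Cauchy for $\|\cdot\|_{Y,5r}$, and that
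$$\sup_{\varepsilon\le r}\|G_\varepsilon\|_{Y,5r}\le C_\sigma r^{-d/2-\sigma}.$$
Monotonicity and (5.2) then give $N_\rho(Y)\le C_\sigma\rho^{-\sigma}$ for $5r\le\rho\le10r$. Thus $Y$ is good. Let $\sigma\uparrow1$, and exhaust $\Omega$ by compact sets. ∎

We take $\varepsilon_0=p-2$. Since $\dim Z<d$, the set $Z$ meets **every** time slice in a Lebesgue null set.

### 5.3. Proof of (a) and (b)

For $Y\in\Omega\setminus Z$ and $t>s$, let $G^Y(t)=\lim_\varepsilon G_\varepsilon^Y(t)$ in $L^2$. Then $G^Y(t)=\Gamma(t,\tau)G^Y(\tau)$ for $t\ge\tau>s$. Let $\widetilde G_\varepsilon^X$ and $\widetilde G^X$ be the corresponding objects for $L^*$.

For $s<\tau<t$, the composition law gives
$$\int\eta_{\varepsilon'}^x\,G_\varepsilon^Y(t)=\int\widetilde G_{\varepsilon'}^X(\tau)^T\,G_\varepsilon^Y(\tau).$$
If $X,Y\in\Omega\setminus Z$, both factors on the right converge in $L^2$. Hence
$$G(X,Y)=\int\widetilde G^X(\tau)^TG^Y(\tau)=\lim_{\varepsilon'\to0}\int\eta_{\varepsilon'}^x\,G^Y(t). \tag{5.8}$$
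The slices of $Z$ are null, so $G(t,\cdot,Y)=G^Y(t)$ almost everywhere, for every $t>s$. Symmetrically, $G(X,s,\cdot)^T=\widetilde G^X(s)$. In particular,
$$h_r(Y)=r^{d/2}\|G^Y\|_{Y,r}\le N_r(Y)<\infty,$$
and $r^{-d/2}h_r(Y)$ is nonincreasing in $r$.

Take $\tau=(s+t)/2$ in (5.8). Cauchy–Schwarz and the inequality $|z-x|^2+|z-y|^2\ge|x-y|^2/2$ give (1.6). This proves (b).

For (a), consider the layers $\Lambda_\rho=\{s+\rho^2\le t<s+4\rho^2\}$. Since $\iint_{\Lambda_\rho}e^{-2\Phi}\le C\rho^{d+2}$, estimate (5.1) gives
$$\iint_{\Lambda_\rho}\big(\rho^{-1}|G_\varepsilon|+|\nabla G_\varepsilon|\big)\le C\rho N_\rho(Y)\qquad(\varepsilon\le\rho).$$
The same bound holds for $G^Y$. By (5.2), the integral of $\varepsilon^{-1}|G_\varepsilon|+|\nabla G_\varepsilon|$ over $\{s<t<s+\varepsilon^2\}$ is at most $C\varepsilon$. Summing over dyadic layers, we obtain for small $r$ and all $\varepsilon\le r$
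$$\iint_{s<t<s+r^2}\big(|G_\varepsilon|+|\nabla G_\varepsilon|+|G^Y|+|\nabla G^Y|\big)\le C_Yr^{1-\sigma}.$$

On each fixed layer, (5.1) applied to $G_\varepsilon-G^Y$ gives convergence in $L^1$, together with the gradients. Extend these functions by zero to $t<s$. Then $G_\varepsilon\to G^Y$ and $\nabla G_\varepsilon\to\nabla G^Y$ in $L^1(\{t<T\})$. The weak formulation says that $LG_\varepsilon=(\delta_s\otimes\eta_\varepsilon^y)I$ in $\Omega$. In the limit, $LG^Y=\delta_YI$.

It remains to bound the energy away from the pole. On $\Lambda_\rho$ we have $|\nabla\Phi|e^{-\Phi/2}\le C/\rho$. So (5.1) and the embedding give
$$\|e^{\Phi/2}G^Y\|_{L^{2+4/d}(\Lambda_\rho)}\le C\|e^{\Phi/2}G^Y\|_{V(\Lambda_\rho)}\le C\rho^{-d/2}h_\rho(Y).$$
If $\rho=2^{-j}r$ with $j\ge1$, then $\Phi\ge\kappa4^{j-1}$ on $\Lambda_\rho\setminus Q_r(Y)$. On $\{t\ge s+r^2\}$ we use (5.1) and the embedding directly. Altogether,
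$$\|G^Y\|_{V(\Omega\setminus Q_r(Y))}+\|G^Y\|_{L^{2+4/d}(\Omega\setminus Q_r(Y))}\le C\sum_{j\ge0}e^{-c4^j}(2^{-j}r)^{-d/2}h_{2^{-j}r}(Y). \tag{5.9}$$
The sum is finite at every good point. This completes the proof of (a).

### 5.4. Proof of (c)

**Lemma 5.2.** Let $Q_R^+(Y)\subset\Omega$ and $\mu>0$. Suppose that for each $r<R$, every weak solution of $L^*v=0$ in $Q_r^+(Y)$ satisfies
$$\rho^2\operatorname{av}_{Q_\rho^+(Y)}|\nabla v|^2\le C_1(\rho/r)^{2\mu}\operatorname{av}_{Q_r^+(Y)}|v|^2\qquad(\rho\le r/4). \tag{5.10}$$
Then $Y$ is good for $L$, and $N_r(Y)\le C(d,m,\nu,\mu,C_1)$ for $r<R$.

Moreover, if $Y\in\Omega$ and $\operatorname{av}_{Q_\rho(Y)}|A-A(Y)|\to0$ as $\rho\to0$, then (5.10) holds for some $R>0$, with $\mu=1/2$ and $C_1=C_1(d,m,\nu)$.

*Proof.* Combine (5.4), (5.10) and (5.5), and take the supremum over compactly supported $\psi$ of norm one. For $\varepsilon/2\le\varepsilon'\le\varepsilon\le r/4$ we obtain
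$$\|G_\varepsilon-G_{\varepsilon'}\|_{Y,r}\le CC_1^{1/2}(\varepsilon/r)^\mu r^{-d/2}.$$
Dyadic summation, (5.2) and monotonicity in $r$ prove the first assertion.

For the second, put $E(\rho)=\operatorname{av}_{Q_\rho^+(Y)}|\nabla v|^2$. In $Q_{\rho/2}^+(Y)$, let $w$ solve the backward system with constant coefficients $A(Y)^T$, with the same lateral and terminal values as $v$. The energy estimate, Hölder's inequality and (1.10) give
$$\operatorname{av}_{Q_{\rho/2}^+}|\nabla(v-w)|^2\le\nu^{-2}\operatorname{av}_{Q_{\rho/2}^+}\big(|A-A(Y)|^2|\nabla v|^2\big)\le\delta(\rho)E(\rho).$$
Here $\delta(\rho)\le C$ does not depend on $v$, and $\delta(\rho)\to0$ as $\rho\to0$.

The interior estimate for constant coefficients gives $\sup_{Q_{\rho/4}^+}|\nabla w|^2\le CE(\rho)$. Hence, for $\lambda\le1/4$,
$$E(\lambda\rho)\le C\big(1+\lambda^{-d-2}\delta(\rho)\big)E(\rho).$$
Fix $\lambda$ with $2C\le\lambda^{-1}$. Then choose $R$ so small that $Q_R(Y)\subset\Omega$ and $\delta\le\lambda^{d+2}$ on $(0,R)$. Iteration gives $E(\rho)\le C(r/\rho)E(r/2)$ for $\rho\le r/2$. Caccioppoli's inequality now yields (5.10) with $\mu=1/2$. ∎

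Applying the lemma to $L$ and to $L^*$ proves (c).

### 5.5. Proof of (d)

Estimate (1.7) follows from (5.9). The first line of (1.8) follows from (1.7) by Hölder's inequality on the annuli $Q_{2^{-j}r}(Y)\setminus Q_{2^{-j-1}r}(Y)$. The resulting geometric series converges because $q<(d+2)/(d+k)$.

For the second line, take $r=\lambda^{-1/(d+k)}<R$. The set $Q_r(Y)$ has measure $Cr^{d+2}$. Outside it, use (1.7) and Chebyshev's inequality, with exponent $2+4/d$ if $k=0$ and exponent $2$ if $k=1$. In both cases the bound is $C_Mr^{d+2}$.

Finally, monotonicity gives $r^{-d/2}h_r(Y)\le M\min(r,R)^{-d/2}$ for all $r>0$, and similarly for $h_r^*(X)$. Insert these bounds into (1.6) to obtain (1.9). ∎

## 6. Proof of Corollary D, and sharpness

**Proof of (a).** Apply Caccioppoli's inequality in $Q_{2\rho}^+(Y)$ to $v$ minus its mean. Together with (IH), this gives (5.10) with $R=d_Y$ and $\mu=\mu_0$. By Lemma 5.2, $Z=\emptyset$ and every $Y$ is $(d_Y,M)$-regular.

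By Theorem C(a), $G(\cdot,Y)$ is a local weak solution in $\Omega\setminus\{Y\}$. It has a locally Hölder continuous representative by (IH), and it equals that representative by (5.8).

If $|X-Y|<\frac78d_Y$, then $d_X\ge d_Y/8$. So (1.9) gives $|G(X,Y)|\le C'|X-Y|^{-d}$ in this range. This also proves the Hölder bound when $|X-X'|\ge|X-Y|/20$. Otherwise, apply (IH) in the backward cylinder of radius $|X-Y|/4$ centred at the later of $X$ and $X'$.

For the initial values, put $\psi_0=\psi(x_0)1_{B_1(x_0)}$. Extend $\Gamma(\cdot,s)\psi_0-\psi(x_0)$ by zero to $t<s$. The extension is a weak solution near $(s,x_0)$, so by (IH) it tends to zero at that point. With $r^2=t-s$, we also have
$$|\Gamma(t,s)(\psi-\psi_0)(x)|\le h_r^*(X)\,r^{-d/2}\big\|e^{-\kappa|\cdot-x|^2/r^2}(\psi-\psi_0)\big\|_2.$$
For $X$ near $(s,x_0)$ we have $h_r^*(X)\le M$. The remaining factor tends to zero, because $\psi-\psi_0\in L^2$ is continuous at $x_0$ and vanishes there.

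**Proof of (b).** Let $Y\in\Omega\setminus Z$ and $r<R_0$. Apply the hypothesis to the function $v$ in (5.5), and let $\varepsilon\to0$ in (5.3). This gives $h_r(Y)\le CN_0$. Likewise $h_r^*(Y)\le CN_0$. Now apply (1.9). ∎

**Sharpness.** The constant in (1.4) is optimal. To see this, take $A=\nu I$ and $\Omega=\mathbb R\times B_1$, and let $t-s\to0$.

For $d\ge2$, the exponent $2$ in (1.5) cannot be replaced by any $q>2$ that is independent of $\nu$. Given $q>2$, Mooney [M, Theorem 2.1 and Corollary 2.2] constructs a complex equation on $\mathbb R^{1+d}$ with a solution $u$ that is bounded on $\{t\le-c\}$ for each $c>0$, while $\|u(t)\|_{L^q(B_1)}\to\infty$ as $t\uparrow0$.

A bounded solution on the whole space is represented by $G$. Indeed, apply the energy estimate with weight $e^{-|x|}$ to $u-\Gamma(\cdot,s)(1_{B_R}u(s))$ and let $R\to\infty$. Hence, for $t<0$ and almost every $x$,
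$$|u(t,x)|\le Ch_1^*(t,x)\,\|u(t-1)\|_\infty.$$
It follows that $\|h_1^*(t,\cdot)\|_{L^q(B_1)}\to\infty$ as $t\uparrow0$. The same representation shows that the factor $h_r^*(X)h_r(Y)$ in (1.6) cannot be replaced by a constant. We do not claim that the dimension bound for $Z$ is optimal.
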